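\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Lines on hypersurfaces of any dimension]{Lines on hypersurfaces of any dimension (positive characteristic)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the bound of 112 lines for quartic surfaces in characteristic $3$ to all dimensions.
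Let $q$ be a power of the characteristic $p$, with $p\geq 100n$ or $q\geq 32n^3$.
We determine the exact maximum of the number of isolated lines on a hypersurface of degree $q+n-2$ in $\PP^n$, with arbitrary singularities.
The maximum is attained by smooth hypersurfaces, and it forces the equation to lie in the ideal $(x_0^q,\dots,x_n^q)$.
For large $q$ we obtain the corresponding result for linear spaces on complete intersections.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A general complex hypersurface of degree $2n-3$ in $\PP^n$ contains finitely many lines: 27 for the cubic surface, 2875 for the quintic threefold.
In lower degree every line moves.
In higher degree the general hypersurface has no lines, and the problem is to find out how many isolated lines a special one can carry.

For surfaces, much is known.
Rams and Sch\"utt \cite{RS} proved that a smooth quartic in characteristic $3$ has at most 112 lines, and that only the Fermat quartic reaches this number.
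Degtyarev \cite{Deg} and Veniani \cite{Ven} refined this for the other quartics.
In degree $d$, Koll\'ar \cite{Kol} gave the bound $d^4$ for non-ruled surfaces.
Page, Ryan and Smith \cite{PRS} obtained $d^2(d^2-3d+3)$ for smooth surfaces, which is attained when $d-1$ is a power of the characteristic.
In higher dimension there are bounds for linear spaces of middle dimension, mostly in characteristic zero (\cite{Starr}, \cite{DIO}, \cite{PRST}).
For lines we know of no earlier sharp bound with $n\geq 4$ and $d>2n-3$.

This paper provides such bounds for every $n$. Write
\begin{equation}
\label{eq:Pi}
\Pi(\xi,\eta)=\prod_{i=0}^{n-2}\big((d-i)\xi+i\eta\big)\big(i\xi+(d-i)\eta\big),
\end{equation}
and let $L(n,d)$ be the coefficient of $\xi^{n-1}\eta^{n-1}$ in $\Pi$ minus that of $\xi^{n}\eta^{n-2}$. For instance,
\[
L(3,3)=27,\quad L(3,4)=112,\quad L(3,d)=d^2(d^2-3d+3),\quad L(4,5)=2875.
\]
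We count linear spaces over the algebraic closure $\bar k$ of the ground field.
A linear space on $X$ is \emph{isolated} if it belongs to no positive-dimensional irreducible family of such spaces on $X$.
Our main result is the following.

\begin{Theorem}
\label{thm}
Let $k$ be a field of characteristic $p>0$, let $q$ be a power of $p$, let $n\geq 3$ and $d=q+n-2$. Assume that
\[
p\geq 100\,n, \qquad\text{or}\qquad q\geq 32\,n^3, \qquad\text{or}\qquad (n,q)=(3,3).
\]
Then any hypersurface of degree $d$ in $\PP^n_k$ contains at most $L(n,d)$ isolated lines.
In case of equality, its equation has the shape
\begin{equation}
\label{eq:shape}
x_0^qh_0+\dots+x_n^qh_n=0,\qquad \deg h_i=n-2.
\end{equation}
Conversely, a general hypersurface \eqref{eq:shape} over $\bar k$ is smooth and contains exactly $L(n,d)$ lines.
\end{Theorem}

There is no hypothesis on the singularities, and the hypersurface may contain families of lines besides the isolated ones.
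The case $(n,q)=(3,3)$ gives back the theorem of \cite{RS}.
Isolated lines can only exist if $q\geq n-1$, so for prime $q$ we cover the whole range up to a constant factor.
For each $n$, finitely many $q$ are left out (see Remark \ref{rem:open}).

The first and third cases of Theorem \ref{thm} are proved in Section \ref{s:char}.
The second case follows from a more general statement, proved in Section \ref{s:deg}.
Let $G$ be the Grassmannian of $m$-planes in $\PP^n$, let $\cS$ be its tautological bundle of rank $m+1$, and let $F$ be the $q$-power Frobenius.

\begin{Theorem}
\label{thm:m}
Let $k,p,q$ be as above. Let $m,g_1,\dots,g_c\geq1$ be integers with
\begin{equation}
\label{eq:N}
n-m=\sum_{j=1}^c\binom{m+g_j}{m},
\end{equation}
and assume that $q\geq 16(m+1)(n-m)^2\max_j g_j$.
If $X\subset\PP^n_k$ is defined by forms $f_1,\dots,f_c$ of degrees $q+g_1,\dots,q+g_c$, then $X$ contains at most
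\[
L=\int_G c_{\rm top}\Big(\bigoplus_j F^*\cS^*\otimes\Sym^{g_j}\cS^*\Big)
\]
isolated $m$-planes.
Equality forces all $f_j$ to lie in $(x_0^q,\dots,x_n^q)$.
For general $f_j$ in this ideal over $\bar k$, the scheme $X$ is smooth and contains exactly $L$ planes of dimension $m$.
\end{Theorem}

Equations of this shape are not new.
For degree $q+1$, their linear spaces were studied by Shimada \cite{Shi} and by Cheng \cite{Cheng}, who describes them as the zeros of a section of $F^*\cS^*\otimes\cS^*$.
In \cite{Cheng2}, Cheng extends this description to more general shapes, which he calls profiles.
Our contribution is the proof that all other equations of the same degrees give fewer isolated linear spaces.

\section{Frobenius equations}
\label{s:Frob}

From now on $k$ is algebraically closed.
We fix integers as in \eqref{eq:N}, and we set
\[
N=n-m,\qquad R=\dim G=(m+1)N,\qquad g=\max_j g_j,\qquad d=q+g.
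\]
In this section we only assume $g<q/2$.
We identify an $m$-plane with a vector space $\Lambda\subset k^{n+1}$.
Multiplication of forms gives a subbundle
\[
\cE=\bigoplus_j F^*\cS^*\otimes\Sym^{g_j}\cS^*\;\subset\;\cP=\bigoplus_j\Sym^{q+g_j}\cS^*.
\]
In coordinates on $\Lambda$, the fibre $\cE_\Lambda$ is spanned by the monomials with some exponent at least $q$.
The bundle $\cE$ is globally generated, and it has rank $R$ by \eqref{eq:N}.

The tuple $f=(f_1,\dots,f_c)$ defines a section of $\cP$ whose zeros are the $m$-planes on $X$.
We call $f$ a \emph{Frobenius tuple} (a \emph{Frobenius form} if $c=1$) when all $f_j$ lie in $(x_0^q,\dots,x_n^q)$.
In that case $f$ is a section of $\cE$.
We will use the following standard positivity statement several times (\cite[\S 6.1, \S 14.1, Thm.~12.1]{Ful}).

\begin{Fact}
\label{fact}
Let $\sigma$ be a section of a globally generated bundle $\cF$ of rank $t$ on a projective variety $T$.
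The normal cone $C(\sigma)\subset\cF$ of its zero scheme has pure dimension $\dim T$, and its intersection with the zero section is $c_t(\cF)\cap[T]$.
Each component of $C(\sigma)$ contributes an effective class.
A component of the form $\cF|_W$ contributes a positive multiple of $[W]$.
\end{Fact}

\begin{Proposition}
\label{prop:Frob}
If $f$ is a Frobenius tuple, then $X$ contains at most $L$ isolated $m$-planes.
For a general Frobenius tuple, $X$ is smooth and contains exactly $L$ planes of dimension $m$.
Moreover $L\geq q^R$.
\end{Proposition}

\begin{proof}
The first claim follows from Fact \ref{fact}, because an isolated zero $\Lambda$ gives the component $\cE_\Lambda$ of the normal cone.
Frobenius forms of degree $q+g_j$ include all $x_i^{q+g_j-1}x_l$, so they form a very ample system.
Thus the general $X$ is smooth by Bertini's theorem.

The pairs $(f,\Lambda)$ with $f$ Frobenius and $f|_\Lambda=0$ form a vector bundle over $G$.
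Its total space has the same dimension as the space of Frobenius tuples.
If the projection to $f$ is \'etale at one point, then its general fibre is finite and reduced, and so consists of $L$ points.
Hence we need one pair for which the derivative
\[
\Hom(\Lambda,k^{n+1}/\Lambda)\longrightarrow\cE_\Lambda
\]
of the section $f$ is bijective.
By \eqref{eq:N} we can name the coordinates $x_0,\dots,x_m$ and $z_{j,\beta}$, where $x^\beta$ runs through the monomials of degree $g_j$ in $x_0,\dots,x_m$.
Take $\Lambda=\{z=0\}$ and
\[
f_j=\sum_{\beta}z_{j,\beta}\sum_{i:\,\beta_i>0}c_{\beta,i}\,x_i^{q-1}x^\beta
\]
with general constants $c_{\beta,i}$.
The derivative splits into square blocks, one for each $j$ and each monomial $x^\gamma$ of degree $g_j+1$.
Such a block maps the deformations $z_{j,\gamma-e_l}=x_l$ with $\gamma_l>0$ into the span of the monomials $x_i^{q-1}x^\gamma$ with $\gamma_i>0$.
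Its $(l,i)$-entry is $c_{\gamma-e_l,i}$, except that it is zero when $l=i$ and $\gamma_i=1$.
This exception does not occur in a block of size one, as $g_j\geq1$.
The other entries of a block are independent parameters, so all blocks are invertible.

Finally, expand $c_R(\cE)$ as a sum of products of a Schur class of $F^*\cS^*$ with a Schur class of $\bigoplus_j\Sym^{g_j}\cS^*$.
Both bundles are globally generated and $G$ is homogeneous, so all terms are non-negative (\cite[Ex.~12.1.7, Ex.~14.5.2]{Ful}).
One of the terms is $c_{m+1}(F^*\cS^*)^N$, of degree $q^R$.
\end{proof}

It remains to deal with the other tuples. They all give non-zero sections of $\cP/\cE$:

\begin{Lemma}
\label{lem:nonzero}
If $f$ is not a Frobenius tuple, then $f|_\Lambda\notin\cE_\Lambda$ for general $\Lambda\in G$.
\end{Lemma}

\begin{proof}
Some $f_j$ contains a monomial $x^\alpha$ with all exponents less than $q$.
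The $p$-adic expansions of the exponents write $x^\alpha$ as a product of factors $x_i^{p^a}$, each of degree at most $q/p$.
Multiplying them one at a time, we reach a partial product $x^\beta$ with
\[
g_j<|\beta|\leq g_j+q/p<q.
\]
By Lucas' theorem, the monomial $v^\beta w^{\alpha-\beta}$ occurs in $f_j(v+w)$.
So for general vectors $v,w$, the binary form $f_j(sv+tw)$ contains $s^{|\beta|}t^{q+g_j-|\beta|}$, and both exponents are less than $q$.
Any $\Lambda$ containing $v$ and $w$ then satisfies $f|_\Lambda\notin\cE_\Lambda$, which is an open condition.
\end{proof}

\section{Orders of vanishing}
\label{s:orders}

The bundle $\cP$ usually has rank much larger than $\dim G$, so we have to select some of the equations.
This section supplies two tools for doing so.

Let $U\subset\cP_\Lambda$ be a linear subspace and let $u$ be a general linear form on $\Lambda$.
Let $U_i\subset U$ consist of the tuples divisible by $u^i$.
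The \emph{orders} of $U$ are the integers $i\geq0$, each listed $\dim U_i/U_{i+1}$ times.
Their number is $\dim U$, and they do not depend on the general $u$.
The first part of the next lemma is the familiar $p$-adic criterion for linear systems on curves (cf.~\cite{SV}).

\begin{Lemma}
\label{lem:orders}
\begin{enumerate}[(a)]
\item If $i$ is an order of $U$ and $\binom ij\not\equiv0 \bmod p$, then $j$ is an order of $U$.
\item The sum of the orders is at most $d\dim U/(m+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take $u=u_0+\tau v$, with general linear forms $u_0,v$ and an indeterminate $\tau$.
Then $U\otimes k(\tau)$ contains an element $u^ih$ with $h$ not divisible by $u$.
This space is stable under the Hasse derivatives in $\tau$.
The derivative of $u^ih$ of order $i-j$ is congruent to $\binom ij v^{i-j}u^jh$ modulo $u^{j+1}$.
So $j$ is an order.

(b) Choose general coordinates $x_0,\dots,x_m$ on $\Lambda$.
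Choose a basis of $U^*$ among the functionals that extract the coefficient of a monomial $x^\alpha$ from one entry of a tuple.
For fixed $l$ and $i$, the basis elements with $\alpha_l\leq i$ vanish on all tuples divisible by $x_l^{i+1}$.
Hence there are no more of them than there are orders $\leq i$.
It follows that the sum of the $\alpha_l$ over the basis is at least the sum of the orders.
Now add over $l$ and use $|\alpha|\leq d$.
\end{proof}

The second tool attaches a linear space to each component of a zero scheme, reduced or not.

\begin{Lemma}
\label{lem:cone}
Let $\sigma$ be a section of a vector bundle $\cA$ on a variety $T$, and let $W$ be a component of its zero locus, of codimension $t\geq1$.
There are a point $w\in W$ and a subspace $U\subset\cA_w$ of dimension $t$ with the following property.
Let $\pi:\cA\to\cF$ be a map to a bundle of rank $t$, defined near $w$ and injective on $U$.
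Then, over that neighbourhood, $\cF|_W$ is a component of $C(\pi(\sigma))$.
\end{Lemma}

\begin{proof}
Some component $C_0$ of $C(\sigma)$ has image $W$.
Choose $w\in W$ general, so that the fibre of $C_0$ over $w$ has pure dimension $t$.
Let $U$ be the tangent space of the reduced fibre at a smooth point $v$.
The ideal of $\pi(\sigma)$ is contained in that of $\sigma$, so $\pi$ maps $C(\sigma)$ into $C(\pi(\sigma))$.
As $\pi$ is injective on $U$, the map $C_0\to\cF|_W$ is quasi-finite at $v$.
Source and target both have dimension $\dim T$, so the map is dominant.
\end{proof}

\section{Large characteristic}
\label{s:char}

In this section we consider lines on a hypersurface $X=\{f=0\}$. Thus
\[
m=c=1,\qquad N=n-1,\qquad d=q+N-1.
\]
We assume that $p\geq N$, that $N-1<q/2$, and that $f$ is not a Frobenius form.
By Lemma \ref{lem:nonzero}, all lines on $X$ lie in the proper closed subset
\[
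Y=\{\ell\in G:\ f|_\ell\in\cE_\ell\}\subset G.
\]
We first bound the classes of the components of $Y$, and then count the lines of $X$ in each component.

Let $\PP(\cS)\to G$ be the variety of pairs $(P,\ell)$ with $P\in\ell$.
At such a pair, choose a basis $u,v$ of $\ell^*$ with $u(P)=0$.
Let $\eta$ be the class of the line bundle spanned by $u$, and let $\xi$ be the hyperplane class pulled back by $P$.
These are the Chern roots of $\cS^*$.
In the filtration of $\cP$ by powers of $u$, the monomial $u^iv^{d-i}$ spans a graded piece of class
\[
\lambda_i=(d-i)\xi+i\eta.
\]
The bundle $\cE$ corresponds to the exponents $0\leq i<N$ and $q\leq i<q+N$.
They come in $N$ pairs $\{i,d-i\}$, so $c_{2N}(\cE)$ is the polynomial $\Pi$ of \eqref{eq:Pi}.

Push-forward to $G$ is the divided difference
\[
\partial Q=\frac{Q(\xi,\eta)-Q(\eta,\xi)}{\xi-\eta}.
\]
If $Q$ is symmetric of degree $2N$, then $\int_GQ$ is the coefficient of $\xi^N\eta^N$ minus that of $\xi^{N+1}\eta^{N-1}$. Equivalently,
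\begin{equation}
\label{eq:Weyl}
\int_GQ=\frac1\pi\int_0^{2\pi}Q(e^{\sqrt{-1}\,\phi},e^{-\sqrt{-1}\,\phi})\sin^2\phi\,d\phi .
\end{equation}
In particular $L=L(n,d)$.

The class of a subvariety $Z\subset G$ of codimension $t$ is a non-negative combination $P_Z(\xi,\eta)$ of the Schur polynomials
\[
\xi^{t-j}\eta^j+\dots+\xi^j\eta^{t-j},\qquad 0\leq j\leq t-j\leq N.
\]
Let $P_t$ be the sum of the $P_Z$ over the components of $Y$ of codimension $t$.

\begin{Proposition}
\label{prop:Y}
Let $I=N-1+tq/p$.
For $0\leq b\leq t$, the coefficients of $\xi^{t-b}\eta^b$ and of $\xi^b\eta^{t-b}$ in $P_t$ are both at most $\binom tb d^{t-b}I^b$.
\end{Proposition}

\begin{proof}
Let $Z$ be a component of $Y$ of codimension $t$.
Apply Lemma \ref{lem:cone} to the section of $\cP/\cE$ given by $f$.
We obtain a line $\ell\in Z$ and a subspace $U\subset\cP_\ell/\cE_\ell$ of dimension $t$.
The orders of its preimage in $\cP_\ell$ are the $2N$ exponents of $\cE$ together with $t$ further integers
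\[
N\leq i_1<\dots<i_t<q.
\]
By Lemma \ref{lem:orders}(a), subtracting from $i_\nu$ the largest power of $p$ dividing it gives another order.
This power is at most $q/p$.
Putting $i_0=N-1$, we get $i_\nu\leq i_{\nu-1}+q/p$, and hence $i_t\leq I$.

Having made these choices for all $Z$, take general coordinates on $\PP^n$.
Consider the chart of $G$ formed by the lines through $(1,0,a_0)$ and $(0,1,a_1)$, where $a_0,a_1\in\A^N$.
Compactify it to the product of hyperplanes
\[
T=\{x_1=0\}\times\{x_0=0\}=\PP^N\times\PP^N,
\]
with hyperplane classes $H_0,H_1$.
The coefficient $\varphi_i$ of $x_0^{d-i}x_1^i$ in the restriction of $f$ has bidegree at most $(d-i,i)$ in $(a_0,a_1)$.
The section of $\cP/\cE$ has the entries $\varphi_N,\dots,\varphi_{q-1}$, and the coefficients with indices $i_1,\dots,i_t$ are independent on $U$.

Now take $t$ general linear combinations of the $\varphi_i$ with $N\leq i\leq\min(I,q-1)$.
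They define a projection that is injective on each of the finitely many spaces $U$.
They also extend to a section of $\OO_T(d,I)^{\oplus t}$.
Let $\bar Z\subset T$ denote the closure of the part of $Z$ in the chart.
By Lemma \ref{lem:cone} and Fact \ref{fact}, the class
\begin{equation}
\label{eq:eff}
(dH_0+IH_1)^t-\sum_Z[\bar Z]
\end{equation}
is effective.

We claim that $[\bar Z]=P_Z(H_0,H_1)$.
The lines of $Z$ inside one of the two general hyperplanes have codimension at least $2$ in $Z$, and those inside both have codimension at least $4$.
So the two hyperplanes cut out of $(\PP(\cS)\times_G\PP(\cS))|_Z$ a single variety, with multiplicity one, and it maps birationally onto $\bar Z$.
For $a+b=\dim Z$, the projection formula gives
\[
H_0^aH_1^b\cdot\bar Z=\int_GP_Z\;\partial(\xi^{a+1})\,\partial(\xi^{b+1}).
\]
By Pieri's rule, this is the coefficient of $\xi^{N-a}\eta^{N-b}$ in $P_Z$, as claimed.
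Thus \eqref{eq:eff} bounds the coefficient of $\xi^{t-b}\eta^b$ in $P_t$.
The other bound follows because $P_t$ is symmetric.
\end{proof}

The symmetry is what makes this useful: when $I$ is small compared with $d$, every coefficient of $P_t$ is small compared with $d^t$.

\begin{Proposition}
\label{prop:Z}
Let $Z$ be a component of $Y$ of codimension $t$.
The number of isolated lines of $X$ that belong to $Z$ is at most
\[
\sum_{\substack{0\leq h\leq l\leq N\\ l+h=2N-t}}\ \int_G P_Z\;\partial\Big(\xi\prod_{i\in B_{l,h}}\lambda_i\Big),
\]
where $B_{l,h}=\{i: 0\leq i<l\}\cup\{q+i: 0\leq i<h\}$.
\end{Proposition}

\begin{proof}
If $Z$ is a point, the sum equals $1$. Assume $\dim Z>0$.
On $Z$, the form $f$ is a section of $\cE$.
To each isolated line $\ell$ of $X$ in $Z$, Lemma \ref{lem:cone} attaches a subspace $U\subset\cE_\ell$ of dimension $2N-t$.
Since $p\geq N$, Lemma \ref{lem:orders}(a) shows that its set of orders is stable under
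\[
i\mapsto i-1,\quad q+i\mapsto q+i-1\quad(0<i<N),\qquad q+i\mapsto i\quad (0\leq i<N).
\]
Hence this set is one of the $B_{l,h}$. We call $(l,h)$ the type of $\ell$.

Fix a type. On $\PP(\cS)$, consider the subbundle
\[
\cK=F^*\cS^*\otimes u^l\Sym^{N-1-l}\cS^*\;+\;u^q\otimes u^h\Sym^{N-1-h}\cS^*\;\subset\;\cE,
\]
where negative symmetric powers are zero.
As $h\leq l$, it is spanned by the monomials $u^iv^{d-i}$ of $\cE$ with $i\notin B_{l,h}$.
So $\cE/\cK$ is globally generated of rank $\dim Z$, with Chern roots $\lambda_i$ for $i\in B_{l,h}$.

For a general hyperplane $H$, the pairs $(P,\ell)$ with $\ell\in Z$ and $P\in\ell\cap H$ form a prime divisor $T\subset\PP(\cS)|_Z$ of class $\xi$.
It is isomorphic to $Z$ near each of the lines to be counted, and $P$ is a general point on each of them.
For a line of type $(l,h)$, the non-zero elements of $U$ vanish at $P$ to an order in $B_{l,h}$, while those of $\cK$ do not.
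Thus $U$ injects into $\cE/\cK$.
By Lemma \ref{lem:cone} and Fact \ref{fact}, the number of lines of this type is at most $\int_Tc_{\rm top}(\cE/\cK)$.
This is the corresponding term of the sum.
\end{proof}

\subsection*{Proof of Theorem \ref{thm} for $p\geq100n$}

By Proposition \ref{prop:Frob}, we may assume that $f$ is not a Frobenius form.
We will show that $X$ then has fewer than $\frac34L(n,d)$ isolated lines.

We estimate the terms of Proposition \ref{prop:Z} by means of \eqref{eq:Weyl}.
So let $\xi\in\C$ have modulus $1$, and let $\eta=\bar\xi$. Then
\[
|P_Z|\leq P_Z(1,1),\qquad \Pi=\prod_{i<N}|\lambda_i|^2,\qquad |\lambda_i|^2\geq(d-2i)^2\geq d^2/\kappa\quad(i<N),
\]
where $\kappa=1.05$. The last inequality holds because $d\geq100n$.

The set $B=B_{l,h}$ omits $t$ of the exponents of $\cE$.
Let $e\leq t$ be the number of pairs $\{i,d-i\}$, $i<N$, that are not contained in $B$.
Together these pairs hold $2e-t$ elements of $B$.
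The complete pairs give a symmetric factor, which can be pulled out of $\partial$.
What remains inside $\partial$ is a form of degree $2e-t+1\leq t+1$, with non-negative coefficients of sum $d^{2e-t}$.
Since $|\partial(\xi^a\eta^b)|\leq|a-b|$, we find
\[
\Big|\partial\Big(\xi\prod_{i\in B}\lambda_i\Big)\Big|\leq(t+1)\,d^{2e-t}\Big(\frac{\kappa}{d^2}\Big)^{e}\,\Pi\leq(t+1)\Big(\frac\kappa d\Big)^t\,\Pi .
\]
There are at most $\lfloor t/2\rfloor+1$ types.
Put $\theta_t=(N-1+t)/p$, so that $I/d\leq\theta_t$ in Proposition \ref{prop:Y}.
Summing over all components of $Y$, we see that the number of isolated lines is at most $L(n,d)$ times
\[
\sum_{t=1}^{2N}(t+1)\big(\lfloor t/2\rfloor+1\big)\,\kappa^t\sum_{b=0}^t\binom tb\theta_t^{\max(b,t-b)} .
\]
We have $\theta_1,\theta_2\leq0.01$, so the first two terms add up to less than $0.18$.
For the others we use $\theta_t\leq0.03$ and bound the inner sum by $2^t(0.03)^{\lceil t/2\rceil}$.
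As $4\kappa^2\cdot0.03<1/7$, the terms $t=2s-1$ and $t=2s$ together give at most $(3s^2+3s+1)7^{-s}$.
The total is therefore less than
\[
0.18+\sum_{s\geq2}\frac{3s^2+3s+1}{7^s}=0.18+\frac{19}{36}<\frac34 .
\]
This proves the theorem in the first case. \qed

\subsection*{Proof of Theorem \ref{thm} for $(n,q)=(3,3)$}

Again we may assume that $f$ is not a Frobenius form.
Here $\cP/\cE$ is a line bundle of class $\lambda_2=2(\xi+\eta)$, so $Y$ is the support of a divisor in this class.
The only type is $(l,h)=(2,1)$, and the corresponding class
\[
\partial(\xi\lambda_0\lambda_1\lambda_3)=4(\xi+\eta)\big(3(\xi+\eta)^2+4\xi\eta\big)
\]
is effective. Proposition \ref{prop:Z} thus bounds the number of isolated lines by
\[
\int_G8(\xi+\eta)^2\big(3(\xi+\eta)^2+4\xi\eta\big)=80<112 .
\]
This proves the theorem in the third case. \qed

\section{Large degree}
\label{s:deg}

We return to the general setting of Section \ref{s:Frob}, with no condition on $p$.
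We assume that $f$ is not a Frobenius tuple, and that $g\leq q/3$.
Theorem \ref{thm:m} will follow from an improvement of B\'ezout's bound $d^R$ by a factor that does not depend on $q$.

\begin{Proposition}
\label{prop:loss}
$X$ contains at most $\big(1-\frac1{16N}\big)d^R$ isolated $m$-planes.
\end{Proposition}

For an isolated $m$-plane $\Lambda$, let $U_\Lambda\subset\cP_\Lambda$ be the image of the derivative of the section $f$.
We call $\Lambda$ \emph{special} if $\dim U_\Lambda<R$ or $U_\Lambda=\cE_\Lambda$.

\begin{Lemma}
\label{lem:seq}
If $\Lambda$ is not special, then the $R$ orders of $U_\Lambda$ have the following properties.
\begin{enumerate}[(a)]
\item Their sum is at most $Nd$.
\item At most $N-1$ of them are $\geq q$.
\item If $i<q$ is an order and all smaller orders are less than $d/4$, then $i\leq d/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:orders}(b).
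For (b), the tuples divisible by $u^q$ form a space of dimension $N$.
If $U_\Lambda$ contained this space for general $u$, then it would contain $\cE_\Lambda$, and $\Lambda$ would be special.
For (c), suppose that $q/2<i<q$.
By Lucas' theorem and Lemma \ref{lem:orders}(a), the number $\lfloor p/2\rfloor q/p$ is then an order.
It is smaller than $i$ and at least $q/3\geq d/4$, a contradiction.
\end{proof}

Choose general coordinates on $\PP^n$.
Then all isolated $m$-planes lie in the chart $\A^R\subset G$ of the graphs
\[
(x_{m+1},\dots,x_n)=x_0a_0+\dots+x_ma_m,\qquad a_0,\dots,a_m\in\A^N,
\]
and $u=x_m$ computes the orders of every $U_\Lambda$.
By an \emph{equation} we mean the coefficient of a monomial $x^\alpha$ in the restriction of some $f_j$, regarded as a function on $\A^R$.
Its \emph{level} is $\alpha_m$.
An equation of level $i$ has degree at most $d-i$ in $(a_0,\dots,a_{m-1})$, and at most $i$ in $a_m$.

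We now cut down to the isolated planes, one component at a time, as in the refined B\'ezout theorem (cf.~\cite[\S 12.3]{Ful}).
This produces a tree of subvarieties with root $\A^R$.
Let $Z$ be a vertex of positive dimension that contains an isolated plane.
Some equation does not vanish on $Z$, and we choose one of minimal level.
The children of $Z$ are the components of its divisor on $Z$.
Levels do not decrease along a path.

Give each vertex the product of the multiplicities along its path.
The vertices of each dimension then form a cycle.
The multiplicity of this cycle at an isolated plane $\Lambda$ does not decrease from one dimension to the next (\cite[\S 12.4]{Ful}).
We call $\Lambda$ \emph{simple} if it is not special and has multiplicity one in the final zero-cycle.

\begin{Lemma}
\label{lem:simple}
There are at most $\big(1-\frac3{16N}\big)d^R$ simple planes.
\end{Lemma}

\begin{proof}
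A simple plane $\Lambda$ lies on a unique path $\A^R=Z_0\supset\dots\supset Z_R=\{\Lambda\}$.
Each $Z_\nu$ is smooth at $\Lambda$, and each cut is transversal there.
Suppose that exactly $\nu$ of the cuts have level $\leq i$.
Then all equations of level $\leq i$ vanish on $Z_\nu$, so their differentials at $\Lambda$ span a space of dimension exactly $\nu$.
This dimension is also the number of orders $\leq i$.
Thus the levels along the path are the orders of $U_\Lambda$, and they obey Lemma \ref{lem:seq}.

Assume that there is a simple plane, and keep only the vertices on paths to simple planes.
For such a vertex $Z$, let $\mu d$ be the sum of the levels used to reach it.
Then $0\leq\mu\leq N$ by Lemma \ref{lem:seq}(a).
Let $\bar Z$ be the closure of $Z$ in $\PP^{mN}\times\PP^N$, where the second factor belongs to $a_m$.
With the two hyperplane classes $H,H'$, put
\[
\delta_b(Z)=H^{\dim Z-b}H'^{\,b}\cdot\bar Z\geq0 .
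\]
We read this as zero unless $0\leq b\leq\min(N,\dim Z)$. For $-1\leq b\leq N$ define
\[
\psi(b,\mu)=\begin{cases}
\dfrac{3}{16(1-\mu)}&\text{if $b=N$ and $\mu<1/4$,}\\[3mm]
\max(0,\mu+b-N)&\text{otherwise.}
\end{cases}
\]
Note that $0\leq\psi\leq N$. We assign to $Z$ the weight
\[
\Phi(Z)=d^{\dim Z}\sum_{b}\delta_b(Z)\big(N-\psi(b,\mu)\big).
\]
The root has weight $(N-\frac3{16})d^R$, and each simple plane has weight $N$.
So it suffices to show that the weights of the children $Z'$ of $Z$ add up to at most $\Phi(Z)$.

Let $Z$ be cut at level $i=\theta d$. The bidegree of the equation gives
\[
\sum_{Z'}\delta_b(Z')\leq d\big((1-\theta)\delta_b(Z)+\theta\,\delta_{b+1}(Z)\big).
\]
Hence we only have to check, whenever $\delta_b(Z)\neq0$, that
\begin{equation}
\label{eq:conv}
(1-\theta)\,\psi(b,\mu+\theta)+\theta\,\psi(b-1,\mu+\theta)\geq\psi(b,\mu).
\end{equation}
If $b<N$ or $\mu\geq1/4$, this is the convexity of the function $\max(0,\cdot)$.

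Let $b=N$ and $\mu<1/4$.
Then $\dim Z\geq N$, so at least $N$ orders are $\geq i$.
By Lemma \ref{lem:seq}(b) we have $i<q$.
All smaller orders are at most $\mu d<d/4$, so $\theta\leq1/2$ by Lemma \ref{lem:seq}(c).
Thus $\mu+\theta<3/4$.
Since $s(1-s)\geq3/16$ on $[1/4,3/4]$, both cases in the definition of $\psi$ yield
\[
(1-\theta)\,\psi(N,\mu+\theta)\geq\frac{3(1-\theta)}{16(1-\mu-\theta)}\geq\frac3{16(1-\mu)} .
\]
This proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Let $n_1$ be the number of simple planes, $n_2$ the number of special planes, and $n_3$ the number of remaining isolated planes.
Every equation has degree at most $d$, so the final zero-cycle of the full tree has degree at most $d^R$. Therefore
\begin{equation}
\label{eq:first}
n_1+n_2+2n_3\leq d^R.
\end{equation}
By Lemma \ref{lem:nonzero}, there is an equation $\varphi\neq0$ whose monomial has all exponents less than $q$.
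Complete it by $R-1$ general linear combinations of all equations.
Each isolated plane is an isolated solution of this system.
At a special plane the $R$ differentials are dependent: either $\dim U_\Lambda<R$, or $U_\Lambda=\cE_\Lambda$ and the differential of $\varphi$ vanishes.
So B\'ezout's theorem gives
\begin{equation}
\label{eq:second}
n_1+2n_2+n_3\leq d^R.
\end{equation}
Adding \eqref{eq:first}, \eqref{eq:second} and the bound of Lemma \ref{lem:simple}, we obtain
\[
3(n_1+n_2+n_3)\leq\Big(3-\frac3{16N}\Big)d^R.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:m}}

The hypothesis reads $q\geq16gRN$. In particular $g\leq q/3$.
Frobenius tuples are covered by Proposition \ref{prop:Frob}.
For any other tuple, Proposition \ref{prop:loss} bounds the number of isolated $m$-planes by
\[
\Big(1-\frac1{16N}\Big)(q+g)^R<q^R\exp\Big(\frac{gR}q-\frac1{16N}\Big)\leq q^R\leq L .
\]
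So the bound holds for all tuples, and only Frobenius tuples can attain it. \qed

\subsection*{Proof of Theorem \ref{thm} for $q\geq32n^3$}

Apply Theorem \ref{thm:m} with $m=c=1$ and $g_1=n-2$.
Its hypothesis becomes $q\geq32(n-1)^2(n-2)$, and $L=L(n,d)$ by the computation of $c_{2N}(\cE)$ in Section \ref{s:char}. \qed

\begin{Remark}
\label{rem:open}
We expect the bound $L(n,d)$ to hold for all $d\geq2n-3$, over any field.
For $d=2n-3$ it follows from Fact \ref{fact} applied to $\Sym^d\cS^*$, and for smooth surfaces it is the theorem of \cite{PRS}.
We have not proved it for the small values of $q$ excluded from Theorem \ref{thm}, nor when $d-n+2$ is not a power of the characteristic.
Better constants in Section \ref{s:char} would not be enough.
For $(n,q)=(5,5)$ and $[Y]=4(\xi+\eta)$, Proposition \ref{prop:Z} gives $2689792$, whereas $L(5,8)=2330368$.
\end{Remark}

\end{document}
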